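\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\MM{{\mathbb M}}
\def\Q{{\mathcal Q}}
\def\T{{\mathcal T}}
\def\A{{\mathcal A}}
\def\Aff{{\rm Aff}}
\def\dist{{\rm dist}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The nonlinear membrane energy: a piecewise affine proof]{The nonlinear membrane energy under the constraint $\det\nabla u>0$: a piecewise affine proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anza Hafsa and Mandallena derived the nonlinear membrane energy from three-dimensional elasticity under the constraint $\det\nabla u>0$. We give a short proof of their theorem in which approximation by immersions is replaced by a finite construction on tetrahedra.
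\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\RR^2$ be a bounded open set with Lipschitz boundary and let $1<p<\infty$. An elastic film of thickness $\eps$ fills the set $\Sigma_\eps:=\Sigma\times]-\frac\eps2,\frac\eps2[$, whose points are written $(x,x_3)$. The energy per unit thickness of a deformation $u\in W^{1,p}(\Sigma_\eps;\RR^3)$ is
$$
E_\eps(u):=\frac1\eps\int_{\Sigma_\eps}W\big(\nabla u(x,x_3)\big)\,dx\,dx_3 .
$$
Throughout the paper $W:\MM^{3\times3}\to[0,+\infty]$ is continuous, $|\cdot|$ is the Euclidean norm on matrices, and:
\begin{gather}
\text{there is $C>0$ such that $W(F)\ge C|F|^p$ for all $F$;}\label{coer}\\
\text{$W(F)<+\infty$ if and only if $\det F>0$;}\label{fin}\\
\text{for each $\delta>0$ there is $c_\delta>0$ with $W(F)\le c_\delta(1+|F|^p)$ when $\det F\ge\delta$.}\label{growth}
\end{gather}
Our aim is a simple proof that the variational limit of $E_\eps$ as $\eps\to0$ is the membrane energy
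\begin{equation}\label{mem}
E_{\rm mem}(v):=\int_\Sigma\Q W_0\big(\nabla v(x)\big)\,dx,\qquad v\in W^{1,p}(\Sigma;\RR^3).
\end{equation}
Here $\Q W_0$ is the quasiconvex envelope of
$$
W_0(\xi):=\inf_{\zeta\in\RR^3}W(\xi\mid\zeta),\qquad\xi\in\MM^{3\times2},
$$
and $(\xi\mid\zeta)$ is the matrix $\xi$ with $\zeta$ appended as a third column.

Formula \eqref{mem} goes back to unpublished work of Percivale (see the account in \cite{AHM08}). Le Dret and Raoult \cite{LDR} established it for densities of $p$-growth, which excludes \eqref{fin}. After work of Ben Belgacem \cite{BB97,BB00}, Anza Hafsa and Mandallena treated the constraint $\det\nabla u\neq0$ in \cite{AHM06} and proved the theorem considered here in \cite[Corollary 2.9]{AHM08}; see also their survey \cite{AHM11}. Conti and Dolzmann \cite{CD} dealt with incompressible materials. Recent extensions cover fracture \cite{ARS,MR} and Young measures \cite{NPP}.

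Under the constraint $\det\nabla u>0$, all the proofs we know of build the recovery sequence as $v(x)+x_3\phi(x)$ with $v$ a smooth immersion, and their main work is to produce such a $v$ with controlled energy. In \cite{AHM08} this takes the approximation theorems of Gromov--Eliashberg \cite{GE} and of Ben Belgacem--Bennequin, together with an induction on locally injective laminates. An interchange theorem for infimum and integral then supplies $\phi$. In \cite{CD} piecewise affine maps are approximated by smooth immersions directly.

We use none of these tools. The observation behind our proof is that a negative Jacobian can be corrected on any tetrahedron that has a face on the free surface of the film: one reflects the image of the centre of that face, and no other tetrahedron is affected. It follows that every piecewise affine map with gradients of rank two, however it folds or crosses itself, extends to a slab with positive Jacobian. Restricting this one extension to thinner and thinner layers gives a recovery sequence. What remains is a two-dimensional relaxation problem, which a sawtooth perturbation reduces to the classical case of $p$-growth. The relaxation theorem for that case is the only result we quote, apart from basic facts on Sobolev spaces.

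Several ingredients have precedents. The reflection is a form of Alexander's device \cite{Al} for building branched coverings, in which a wrongly oriented simplex is sent to the complement of its image. The subdivision of a prism that we use is standard in topology \cite[proof of Proposition 2.21]{Ha}. That $\Q W_0$ has $p$-growth, and that piecewise affine test functions show it, is due to Anza Hafsa and Mandallena \cite[Appendix A]{AHM06}. Oscillations are used to remove small area elements in \cite{BB00} and, triangle by triangle, in \cite{NPP}.

\smallskip

The paper is arranged as follows. Section 2 states the extension theorem (Theorem \ref{ext}), the two-dimensional relaxation theorem (Theorem \ref{relax}) and the convergence of $E_\eps$ (Theorem \ref{main}). They are proved in Sections 3, 4 and 5 respectively. Appendix A, which is not needed for Theorem \ref{main}, recovers the description of the limit by immersions that serves as an intermediate step in \cite{AHM08}.

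\section{Results}

\subsection{Variational convergence}
As in \cite{AHM08}, we use the convergence of Anzellotti, Baldo and Percivale \cite{ABP}. For $u\in W^{1,p}(\Sigma_\eps;\RR^3)$ let $\pi_\eps(u):=\frac1\eps\int_{-\eps/2}^{\eps/2}u(\cdot,x_3)\,dx_3$.

\begin{definition}\label{defconv}
The family $E_\eps$ \emph{$\Gamma(\pi)$-converges} to $E_{\rm mem}$ if, for each $v\in W^{1,p}(\Sigma;\RR^3)$:
\begin{itemize}
\item[(a)] $\liminf_{\eps\to0}E_\eps(u_\eps)\ge E_{\rm mem}(v)$ whenever $u_\eps\in W^{1,p}(\Sigma_\eps;\RR^3)$ and $\pi_\eps(u_\eps)\to v$ in $L^p(\Sigma;\RR^3)$;
\item[(b)] $\limsup_{\eps\to0}E_\eps(u_\eps)\le E_{\rm mem}(v)$ for at least one such family $u_\eps$.
\end{itemize}
\end{definition}

\subsection{Extension with positive Jacobian}
Fix a closed square $P$ whose interior contains $\overline\Sigma$, and identify $P$ with $P\times\{0\}$. A map on $P$ or on $P\times[0,1]$ is \emph{piecewise affine} if it is continuous and is affine on each simplex of a finite triangulation. Finitely many polygons always admit a common triangulation, so sums and minima of piecewise affine functions on $P$ are piecewise affine.

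Let $\Aff$ be the space of piecewise affine maps $P\to\RR^3$. Their restrictions to $\Sigma$ are dense in $W^{1,p}(\Sigma;\RR^3)$, as one sees by interpolating smooth maps. Given $v\in\Aff$, we write $\T$ for an associated triangulation and $\xi_T$ for the gradient of $v$ on the triangle $T\in\T$. Set
$$
\Aff_*:=\big\{v\in\Aff:\ \xi_T\text{ has rank two for every }T\in\T\big\}.
$$
No injectivity is required. If $\sigma$ is a vertex, an edge or a triangle of $\T$, then $\hat\sigma$ denotes the point at height $1$ above the barycentre of $\sigma$. Square brackets denote convex hulls.

\begin{theorem}\label{ext}
Let $v\in\Aff_*$ and, for each $T\in\T$, let $U_T$ be a nonempty open subset of $\{\zeta\in\RR^3:\det(\xi_T\mid\zeta)>0\}$. Then there are vectors $\zeta_T\in U_T$ and a piecewise affine map $u:P\times[0,1]\to\RR^3$ such that{\rm:}
\begin{itemize}
\item[(i)] $\det\nabla u>0$ almost everywhere{\rm;}
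\item[(ii)] $u(x,x_3)=v(x)+x_3\zeta_T$ on the tetrahedron $[T,\hat T]$, for each $T\in\T$.
\end{itemize}
\end{theorem}

\subsection{Relaxation in two dimensions}
A Borel function $g:\MM^{3\times2}\to[0,+\infty]$ is \emph{quasiconvex} if $|D|\,g(\xi)\le\int_Dg(\xi+\nabla\phi)\,dx$ for all $\xi$, all bounded open $D\subset\RR^2$ with $|\partial D|=0$ and all $\phi\in W^{1,\infty}_0(D;\RR^3)$. The \emph{quasiconvex envelope} $\Q f$ of $f$ is the greatest quasiconvex function below $f$, if there is one. The following result is classical (see \cite{AF} and \cite[Chapters 6, 8 and 9]{Da}).

\begin{theorem}\label{classical}
Let $G:\MM^{3\times2}\to\RR$ be continuous, with $C|\xi|^p\le G(\xi)\le K(1+|\xi|^p)$ for some $C,K>0$. Then $\Q G$ exists and, for every $v\in W^{1,p}(\Sigma;\RR^3)$,
$$
\int_\Sigma\Q G(\nabla v)\,dx=\inf\Big\{\liminf_{k\to\infty}\int_\Sigma G(\nabla v_k)\,dx:\ W^{1,p}(\Sigma;\RR^3)\ni v_k\to v\text{ in }L^p\Big\}.
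$$
\end{theorem}

From it we shall deduce a version of \cite[Theorem 2.8]{AHM08} in which the approximating maps belong to $\Aff_*$.

\begin{theorem}\label{relax}
The envelope $\Q W_0$ exists and, for every $v\in W^{1,p}(\Sigma;\RR^3)${\rm:}
\begin{itemize}
\item[(i)] $\liminf_k\int_\Sigma W_0(\nabla v_k)\,dx\ge E_{\rm mem}(v)$ whenever $v_k\in W^{1,p}(\Sigma;\RR^3)$ and $v_k\to v$ in $L^p(\Sigma;\RR^3)${\rm;}
\item[(ii)] there are $v_k\in\Aff_*$ such that $v_k\to v$ in $L^p(\Sigma;\RR^3)$ and\\ $\limsup_k\int_\Sigma W_0(\nabla v_k)\,dx\le E_{\rm mem}(v)$.
\end{itemize}
\end{theorem}

\subsection{$\Gamma(\pi)$-convergence of $E_\eps$}
Theorems \ref{ext} and \ref{relax} together give the main result.

\begin{theorem}[{\cite[Corollary 2.9]{AHM08}}]\label{main}
Let $W$ be continuous and satisfy \eqref{coer}, \eqref{fin} and \eqref{growth}. Then $E_\eps$ $\Gamma(\pi)$-converges as $\eps\to0$ to the functional $E_{\rm mem}$ of \eqref{mem}.
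\end{theorem}

\begin{remark}
The proof uses \eqref{growth} only for $\delta=1$. Each map of our recovery sequence is piecewise affine, with Jacobian bounded below by a positive constant. Unlike the maps of \cite{AHM08} it need not be locally injective, a property that Theorem \ref{main} does not involve.
\end{remark}

\section{Construction of the extension}

This section proves Theorem \ref{ext}. We begin by triangulating the slab. For each edge $\ell=[a,a']$ of $\T$, cut the wall $\ell\times[0,1]$ into the three triangles $[\ell,\hat\ell]$, $[a,\hat a,\hat\ell]$ and $[a',\hat a',\hat\ell]$. Each prism $T\times[0,1]$ is the cone with apex $\hat T$ over its base and its three walls (see Figure \ref{fig}). Hence $P\times[0,1]$ is triangulated by the tetrahedra
$$
[T,\hat T],\qquad[\ell,\hat\ell,\hat T],\qquad[a,\hat a,\hat\ell,\hat T],
$$
where $T\in\T$, $\ell$ is an edge of $T$ and $a$ is an endpoint of $\ell$.

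\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85,font=\small]
\draw (0,0) rectangle (3,2);
\draw (0,0)--(1.5,2)--(3,0);
\node[below] at (0,0) {$a$};
\node[below] at (3,0) {$a'$};
\node[below] at (1.5,0) {$\ell$};
\node[above] at (0,2) {$\hat a$};
\node[above] at (1.5,2) {$\hat\ell$};
\node[above] at (3,2) {$\hat a'$};
\begin{scope}[xshift=5.5cm]
\fill[gray!30] (0,0)--(1.8,0)--(1.8,0.8)--cycle;
\draw (0,0)--(3.6,0)--(1.8,2.4)--cycle;
\draw (0,0)--(2.7,1.2) (3.6,0)--(0.9,1.2) (1.8,0)--(1.8,2.4);
\node[below] at (0,0) {$\hat a$};
\node[below] at (1.8,0) {$\hat\ell$};
\node[below] at (3.6,0) {$\hat a'$};
\node at (2.05,1.25) {$\hat T$};
\end{scope}
\end{tikzpicture}
\caption{A wall and the lid of the prism $T\times[0,1]$. The shaded triangle is the top face of $[a,\hat a,\hat\ell,\hat T]$.}\label{fig}
\end{figure}

We define $u$ at the vertices and interpolate affinely. At the lower vertices, put $u(a):=v(a)$. The values at the upper vertices are chosen one at a time: first all the $u(\hat T)$, then all the $u(\hat\ell)$, then all the $u(\hat a)$. Each will be free to vary in a nonempty open set, so we may keep it outside the affine hull of every set of at most three earlier values. The values at the three vertices of a triangle $T$ are affinely independent, because $\xi_T$ has rank two. By induction on the choices we therefore have:
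\begin{itemize}
\item[$(*)$] any set of at most four vertices, whose lower members belong to one triangle of $\T$, receives affinely independent values.
\end{itemize}

\subsection*{Step 1: triangles}
Let $x_T$ be the barycentre of $T$. Choose $u(\hat T)=v(x_T)+\zeta_T$ with $\zeta_T\in U_T$. Then (ii) holds, and the Jacobian of $u$ on $[T,\hat T]$ is $\det(\xi_T\mid\zeta_T)>0$.

\subsection*{Step 2: edges}
Let $\ell=[a,a']$ be an edge of $T$. The Jacobian on $[\ell,\hat\ell,\hat T]$ is an affine function of the value $u(\hat\ell)$ to be chosen. It vanishes exactly on the plane through $u(a)$, $u(a')$ and $u(\hat T)$, so it is positive on one of the open half-spaces bounded by that plane. If $\ell$ lies in no other triangle, choose $u(\hat\ell)$ in this half-space.

Otherwise $\ell$ lies in exactly one other triangle $T'$, which gives a second half-space. The two boundary planes share the line through $u(a)$ and $u(a')$, and they are distinct by $(*)$ applied to $a,a',\hat T,\hat T'$. So they are not parallel, and the two half-spaces meet. Choose $u(\hat\ell)$ in their intersection. The Jacobian is now positive on all tetrahedra of the second kind.

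\subsection*{Step 3: vertices}
Choose the values $u(\hat a)$ subject only to the general position rule. By $(*)$, the Jacobian is nonzero on each tetrahedron of the third kind. Let $\tau=[a,b_1,b_2,b_3]$ be one on which it is negative, where $b_1,b_2,b_3$ are the upper vertices, and put $b:=\frac13(b_1+b_2+b_3)$. Cut $\tau$ into the three tetrahedra $[a,b,b_i,b_j]$, $i<j$. On each of them the Jacobian is
$$
\frac{\det\big(u(b)-u(a)\mid u(b_i)-u(a)\mid u(b_j)-u(a)\big)}{\det\big(b-a\mid b_i-a\mid b_j-a\big)}<0 .
$$
Now replace the value $u(b)$ by $2u(a)-u(b)$, and interpolate affinely on the three pieces. The first column of the numerator changes sign, so all three Jacobians become positive.

The map has not changed on the three faces of $\tau$ that contain $a$. The fourth face lies in $P\times\{1\}$, and its relative interior meets no other tetrahedron. Thus $u$ is still continuous and is unchanged outside $\tau$. Doing this for every such $\tau$ gives (i) and preserves (ii).\hfill$\square$

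\section{Relaxation of $W_0$}

This section proves Theorem \ref{relax}. Let $e_1,e_2,e_3$ be the standard basis of $\RR^3$. For $\xi\in\MM^{3\times2}$ let $m(\xi):=\det(\xi\mid e_3)$, the determinant of the first two rows of $\xi$. Put
$$
\lambda(\xi):=1+3|\xi|,\qquad\A:=\big\{A\in\MM^{3\times2}:|A|\le2,\ |m(A)|=1\big\}.
$$

\begin{lemma}\label{W0}
The function $W_0$ is continuous, satisfies $W_0(\xi)\ge C|\xi|^p$, and is finite exactly on the matrices of rank two. Moreover, there is $K\ge C$ such that
\begin{equation}\label{push}
W_0\big(\xi+\lambda(\xi)A\big)\le K(1+|\xi|^p)\quad\text{for all $\xi\in\MM^{3\times2}$ and $A\in\A$.}
\end{equation}
\end{lemma}

\begin{proof}
The lower bound and the description of the set where $W_0$ is finite follow from \eqref{coer} and \eqref{fin}. As an infimum of continuous functions, $W_0$ is upper semicontinuous. It is also lower semicontinuous: if $\xi_n\to\xi$ and $W(\xi_n\mid\zeta_n)\to L<\infty$, then by \eqref{coer} a subsequence of $\zeta_n$ converges to some $\zeta$, and $W_0(\xi)\le W(\xi\mid\zeta)=L$.

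Write $\lambda=\lambda(\xi)$. Expanding the $2\times2$ determinant gives
$$
|m(\xi+\lambda A)|\ge\lambda^2-2\lambda|\xi|-|\xi|^2\ge1 .
$$
So one of the matrices $(\xi+\lambda A\mid\pm e_3)$ has determinant at least $1$. Its norm is at most $3+7|\xi|$, and \eqref{push} follows from \eqref{growth}.
\end{proof}

By Lemma \ref{W0}, the truncated density
$$
G(\xi):=\min\big\{W_0(\xi),\,K(1+|\xi|^p)\big\}
$$
satisfies the hypotheses of Theorem \ref{classical}. The next two lemmas show that the truncation changes neither the envelope nor the relaxed energy.

\begin{lemma}\label{env}
$\Q W_0$ exists and equals $\Q G$.
\end{lemma}

\begin{proof}
Since $G\le W_0$, it is enough to show that every quasiconvex $g\le W_0$ satisfies $g\le G$. Let $b\in\RR^3$. Test quasiconvexity with the pyramids $(1-\max\{|x_1|,|x_2|\})\,b$ and $(1-|x_1|-|x_2|)\,b$, each on the square where its scalar factor is positive. For every $\xi$ this gives
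$$
g(\xi)\le\max_{\alpha\in\{\pm(1,0),\pm(0,1)\}}g(\xi+b\otimes\alpha),\qquad
g(\xi)\le\max_{\beta\in\{-1,1\}^2}g(\xi+b\otimes\beta).
$$
Apply the first inequality with $b=\lambda(\xi)e_1$. Then apply the second, with $b=\lambda(\xi)e_2$, at each of the four resulting matrices. We obtain $g(\xi)\le g(\xi+\lambda(\xi)A)$ for some $A=e_1\otimes\alpha+e_2\otimes\beta$. Such an $A$ belongs to $\A$, so $g(\xi)\le K(1+|\xi|^p)$ by \eqref{push}.
\end{proof}

\begin{lemma}\label{saw}
For all $v\in\Aff$ and $\eta>0$ there is $w\in\Aff_*$ with
$$
\sup_P|w-v|\le\eta\quad\text{and}\quad\int_\Sigma W_0(\nabla w)\,dx\le\int_\Sigma G(\nabla v)\,dx+\eta .
$$
\end{lemma}

\begin{proof}
For $T\in\T$ let $\lambda_T:=0$ if $G(\xi_T)=W_0(\xi_T)$, and $\lambda_T:=\lambda(\xi_T)$ otherwise. In both cases, by \eqref{push},
\begin{equation}\label{teeth}
W_0(\xi_T+\lambda_TA)\le G(\xi_T)\quad\text{for the four matrices }A=(\pm e_1\mid\pm e_2).
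\end{equation}
For $n\ge1$ and $x\in T$ set
$$
v_n(x):=v(x)+\lambda_T\sum_{i=1}^2\min\Big\{\dist(x,\partial T),\ \dist\big(x_i,\tfrac1n\ZZ\big)\Big\}\,e_i .
$$
On $T$, the function $\dist(\cdot,\partial T)$ is the minimum of three affine functions, and it vanishes on $\partial T$. Hence $v_n\in\Aff$, and the gradients of the affine pieces of $v_n$ lie in a finite set $S$ that does not depend on $n$. Also $v_n\to v$ uniformly. At almost every $x\in T$ with $\dist(x,\partial T)>\frac1n$ we have $\nabla v_n(x)=\xi_T+\lambda_TA$ with $A$ as in \eqref{teeth}.

Let $A_0:=(e_1\mid e_2)$. Since $t\mapsto m(\xi+tA_0)$ is a monic polynomial, all the matrices $\xi+tA_0$ with $\xi\in S$ have rank two when $t>0$ is small enough. For such a $t$ the map $w_{n,t}(x):=v_n(x)+tA_0x$ belongs to $\Aff_*$, and $W_0(\nabla w_{n,t})$ is bounded independently of $n$. The $\frac1n$-neighbourhood of the edges of $\T$ has area $O(\frac1n)$, so
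$$
\limsup_{n\to\infty}\int_\Sigma W_0(\nabla w_{n,t})\,dx\le\sum_{T\in\T}|T\cap\Sigma|\max_{A=(\pm e_1\mid\pm e_2)}W_0(\xi_T+\lambda_TA+tA_0).
$$
By \eqref{teeth} and the continuity of $W_0$, the limit of the right-hand side as $t\to0$ is at most $\int_\Sigma G(\nabla v)\,dx$. Take $w:=w_{n,t}$ with $t$ small and then $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relax}]
By Lemma \ref{env}, $E_{\rm mem}(v)=\int_\Sigma\Q G(\nabla v)\,dx$. As $W_0\ge G$, assertion (i) follows from Theorem \ref{classical}. The same theorem provides $v_k\to v$ in $L^p$ with $\int_\Sigma G(\nabla v_k)\,dx\to E_{\rm mem}(v)$. Because $G$ is continuous with $p$-growth, the functional $\int_\Sigma G(\nabla\,\cdot\,)\,dx$ is strongly continuous on $W^{1,p}(\Sigma;\RR^3)$. By density we may therefore take $v_k\in\Aff$. Applying Lemma \ref{saw} to $v_k$ with $\eta=\frac1k$ gives (ii).
\end{proof}

\section{Passage from three to two dimensions}

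We now prove Theorem \ref{main} by checking the two conditions of Definition \ref{defconv}.

\subsection{Proof of (a)}
Let $\pi_\eps(u_\eps)\to v$ in $L^p$. We may assume that the lower limit of $E_\eps(u_\eps)$ is finite, and pass to a sequence $\eps\to0$ along which it is a limit. For almost every $t\in]-\frac\eps2,\frac\eps2[$, the slice $u_\eps(\cdot,t)$ belongs to $W^{1,p}(\Sigma;\RR^3)$, and its gradient consists of the first two columns of $\nabla u_\eps(\cdot,t)$. By H\"older's inequality and \eqref{coer}, almost every slice also satisfies
$$
\int_\Sigma|u_\eps(\cdot,t)-\pi_\eps(u_\eps)|^p\,dx\le\eps^{p-1}\int_{\Sigma_\eps}|\partial_3u_\eps|^p\,dx\,dx_3\le\frac{\eps^p}{C}E_\eps(u_\eps).
$$
Now $E_\eps(u_\eps)$ is the mean over $t$ of $\int_\Sigma W(\nabla u_\eps(x,t))\,dx$. So one of these slices, say $v_\eps$, satisfies $\int_\Sigma W_0(\nabla v_\eps)\,dx\le E_\eps(u_\eps)$. Since $v_\eps\to v$ in $L^p$, Theorem \ref{relax}(i) gives (a).\hfill$\square$

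\subsection{Proof of (b)}
First let $v\in\Aff_*$ and $\eta>0$. The sets
$$
U_T:=\big\{\zeta\in\RR^3:W(\xi_T\mid\zeta)<W_0(\xi_T)+\eta/|\Sigma|\big\}
$$
are open and nonempty, and $\det(\xi_T\mid\zeta)>0$ on $U_T$ by \eqref{fin}. Let $u$ and $\zeta_T$ be given by Theorem \ref{ext}. For $\eps<1$ define
$$
u_\eps(x,x_3):=u\big(x,x_3+\tfrac\eps2\big),\qquad(x,x_3)\in\Sigma_\eps .
$$
As $u$ is Lipschitz and $u(\cdot,0)=v$, we have $\pi_\eps(u_\eps)\to v$ uniformly. The gradient $\nabla u$ takes finitely many values, all of positive determinant, so $W(\nabla u)$ is bounded by \eqref{fin}. If $x$ is interior to $T$, then $\nabla u(x,x_3)=(\xi_T\mid\zeta_T)$ for all small $x_3>0$. By bounded convergence,
\begin{align*}
\lim_{\eps\to0}E_\eps(u_\eps)&=\lim_{\eps\to0}\int_\Sigma\int_0^1W\big(\nabla u(x,\eps t)\big)\,dt\,dx\\
&=\sum_{T\in\T}|T\cap\Sigma|\,W(\xi_T\mid\zeta_T)<\int_\Sigma W_0(\nabla v)\,dx+\eta .
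\end{align*}

Now let $v\in W^{1,p}(\Sigma;\RR^3)$, and take $v_k\in\Aff_*$ from Theorem \ref{relax}(ii). The construction above, applied to $v_k$ with $\eta=\frac1k$, yields maps $u_{k,\eps}$ and a sequence $\eps_k$ decreasing strictly to $0$ such that, for all $\eps\le\eps_k$,
$$
\|\pi_\eps(u_{k,\eps})-v_k\|_{L^p(\Sigma;\RR^3)}\le\frac1k,\qquad E_\eps(u_{k,\eps})\le\int_\Sigma W_0(\nabla v_k)\,dx+\frac1k .
$$
The family defined by $u_\eps:=u_{k,\eps}$ for $\eps_{k+1}<\eps\le\eps_k$ satisfies (b). This completes the proof of Theorem \ref{main}.\hfill$\square$

\appendix

\section{The limit in terms of immersions}

Let $\overline{\mathcal E}(v)$ be the infimum of $\liminf_k\int_\Sigma W_0(\nabla v_k)\,dx$ over all sequences of $C^1$ immersions $v_k:\overline\Sigma\to\RR^3$ that converge to $v$ in $L^p$. Theorems 2.5 and 2.6 of \cite{AHM08} identify $\overline{\mathcal E}$ with the limit of $E_\eps$ and with the relaxation of $\int_\Sigma W_0(\nabla\,\cdot\,)\,dx$ over all of $W^{1,p}$. Both statements follow from Theorems \ref{relax} and \ref{main} and the next proposition. Its proof is a corrugation argument in the manner of convex integration \cite{Gr}, with the Bessel loops used in \cite{BJLT}; compare also \cite[Proposition 4.1]{CD}.

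\begin{proposition}\label{imm}
$\overline{\mathcal E}=E_{\rm mem}$ on $W^{1,p}(\Sigma;\RR^3)$.
\end{proposition}

Below, ``periodic'' means $2\pi$-periodic in each variable.

\begin{lemma}\label{homot}
There is a smooth periodic immersion $\Phi:\RR^2\to\RR^3$ with the following property. For each $\xi$ of rank two and all large $\mu$, there are periodic maps $\phi_s:\RR^2\to\RR^3$, smooth in $(s,y)\in[0,1]\times\RR^2$, such that $\phi_0=0$, $\phi_1=\mu\Phi$, and $\xi+\nabla\phi_s$ has rank two everywhere.
\end{lemma}

\begin{proof}
Let $\gamma_r(t):=\int_0^te^{ir\cos\theta}d\theta$. The mean of $\gamma_r'$ is the real number $J_0(r)$, where $J_0$ is the Bessel function, so $\gamma_r(t)-J_0(r)t$ is periodic. Let $r_0$ be the first positive zero of $J_0$. Identify $\RR^3$ with $\CC\times\RR$. For $r\in[0,r_0]$ and an integer $N\ge1$, put
$$
H_r(y):=\Big(\gamma_r(y_1)+\frac iN\gamma_r'(y_1)\,{\rm Im}\,\gamma_r(Ny_2),\ \frac1N{\rm Re}\,\gamma_r(Ny_2)\Big).
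$$
Then $\partial_1H_r=\big(1+\frac rN\sin y_1\,{\rm Im}\,\gamma_r(Ny_2)\big)\big(\gamma_r'(y_1),0\big)$, and $\partial_2H_r$ is a unit vector orthogonal to it. Since ${\rm Im}\,\gamma_r$ is uniformly bounded, we can fix $N$ so that every $H_r$ is an immersion. Moreover $H_r(y)=J_0(r)Ly+\Phi_r(y)$, where $Ly:=(y_1,y_2)\in\CC\times\RR$, $\Phi_r$ is periodic and $\Phi_0=0$. Set $\Phi:=\Phi_{r_0}=H_{r_0}$.

Write $\xi=BL$ with $\det B>0$. Join $B$ to the identity by a smooth path $B_t$, $0\le t\le1$, of matrices with positive determinant. For $\mu>1$ choose $r_1\in]0,r_0[$ with $J_0(r_1)=1/\mu$; then $r_1\to r_0$ as $\mu\to\infty$. Let $\phi_s$ run in turn through
$$
\frac{B\Phi_r}{J_0(r)}\quad(0\le r\le r_1),\qquad\mu B\Phi_r\quad(r_1\le r\le r_0),\qquad\mu B_t\Phi\quad(0\le t\le1),
$$
with a smooth parametrisation that is stationary near the junctions. On the first arc, $\xi+\nabla\phi_s=B\nabla H_r/J_0(r)$ has rank two. On the other two, $\mu^{-1}(\xi+\nabla\phi_s)$ approaches the compact set $\{B_t\nabla\Phi(y):t\in[0,1],\,y\in\RR^2\}$ uniformly as $\mu\to\infty$. This set consists of matrices of rank two, so $\xi+\nabla\phi_s$ has rank two for large $\mu$.
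\end{proof}

\begin{proof}[Proof of Proposition \ref{imm}]
Theorem \ref{relax}(i) gives $\overline{\mathcal E}\ge E_{\rm mem}$. Since $\overline{\mathcal E}$ is lower semicontinuous in $L^p$, Theorem \ref{relax}(ii) reduces the converse to showing that $\overline{\mathcal E}(v)\le\int_\Sigma W_0(\nabla v)\,dx$ for $v\in\Aff_*$.

Let $M:=\max_T|\xi_T|$. Take $\mu$ so large that Lemma \ref{homot} gives a family $\phi^T_s$ for each $\xi_T$, and that the compact set
$$
\mathcal K:=\big\{\xi_T+\nabla\phi^T_s(y):T\in\T,\ s\in[0,1],\ y\in\RR^2\big\}\cup\big\{\xi+\mu\nabla\Phi(y):|\xi|\le M,\ y\in\RR^2\big\}
$$
contains only matrices of rank two. Then $W_0$ is bounded on a neighbourhood $\mathcal N$ of $\mathcal K$.

For small $\rho>0$, let $V_\rho$ be the open $\rho$-neighbourhood of the edges of $\T$. Mollifying $v$ with an even kernel of radius $\rho$ gives a smooth map $v_\rho$ near $\overline\Sigma$, with $|\nabla v_\rho|\le M$ and $v_\rho=v$ outside $V_\rho$. Let $\chi:\RR^2\to[0,1]$ be smooth, equal to $1$ on $V_{2\rho}$ and to $0$ outside $V_{3\rho}$. Near $\overline\Sigma$, define
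$$
w(x):=v_\rho(x)+\tfrac1n\,\phi^T_{\chi(x)}(nx)\quad\text{for }x\in T.
$$
This map is smooth, because it equals $v_\rho(x)+\frac\mu n\Phi(nx)$ on $V_{2\rho}$. For fixed $\rho$, its gradient lies within $O(\frac1n)$ of $\mathcal K$, hence in $\mathcal N$ once $n$ is large. So $w$ is an immersion, and $W_0(\nabla w)$ is bounded independently of $\rho$. As $w=v$ outside $V_{3\rho}$,
$$
\int_\Sigma W_0(\nabla w)\,dx\le\int_\Sigma W_0(\nabla v)\,dx+O(\rho).
$$
Finally, $w\to v$ uniformly when $\rho\to0$ and $n=n(\rho)\to\infty$ fast enough.
\end{proof}

\end{document}
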